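\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Deicke's theorem in Finsler spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Deicke's theorem states that a Finsler space with vanishing mean Cartan torsion is Riemannian. We prove that its Lorentzian analog, for Lagrangians of class $C^3$ on the slit tangent space, holds if and only if the spacetime dimension is at most four. In each dimension $n+1\ge 3$ we construct an explicit non-quadratic Lagrangian with constant Hessian determinant and H\"older regularity $(n+3)/2$. Thus in four dimensions $C^3$ cannot be weakened to $C^{2,1}$, and no fixed finite degree of differentiability suffices in all dimensions.
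\end{abstract}

\section{Introduction}

In positive definite Finsler geometry the condition that the determinant of the metric be independent of the direction has been understood since 1953, when Deicke \cite{deicke53} proved that it forces the metric to be Riemannian. In Lorentzian signature the same condition is physically attractive, for it provides spacetime with a natural volume form, but its strength has remained unclear.

A simple example shows that some care is needed. The Berwald-Mo\'or Lagrangian
\begin{equation} \label{bm}
L(v)=-\tfrac12\,(v^0v^1v^2v^3)^{1/2}, \qquad v^0,\dots,v^3>0,
\end{equation}
has a Lorentzian Hessian with constant determinant, and it is not quadratic. However, it is singular at the boundary of its domain, that is, precisely where light should propagate. We are interested in Lagrangians which are free from this defect.

Since the problem concerns one tangent space at a time, we work on a real vector space $V$ of dimension $n+1$. Unless otherwise stated $n\ge 2$. The first notion below is Beem's \cite{beem70}. The second, in which only the future cone is retained, is a finitely differentiable version of that used by Javaloyes and S\'anchez \cite{javaloyes20}.

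\begin{definition} \label{def}
A {\em Lorentz-Minkowski space} is a pair $(V,L)$, where $L\colon V\backslash 0\to\mathbb{R}$ is $C^2$ and positively homogeneous of degree two, and the Hessian $g_{v\,\mu\nu}=\p_\mu\p_\nu L(v)$ has signature $(-,+,\dots,+)$ for every $v$.

A {\em regular cone} is a pair $(\C,L)$, where $\C\subset V$ is an open convex cone whose closure contains no line, and $L$ is a function with the same homogeneity and signature, defined and $C^3$ on a conic neighborhood of $\overline{\C}\backslash 0$, negative on $\C$ and zero on $\p\C\backslash 0$.

In either case $L$ is {\em unimodular} if $\det g_v$ is independent of $v$ (respectively on $V\backslash 0$ and on $\overline\C\backslash 0$).
\end{definition}

For a $C^3$ Lagrangian unimodularity is equivalent to the vanishing of the mean Cartan torsion
\[
I_\alpha=\tfrac12\, g^{\mu\nu}\p_\alpha g_{\mu\nu}=\tfrac12\,\p_\alpha\log|\det g| ,
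\]
and $C^3$ is the weakest class in which the Cartan torsion is continuous.

Minguzzi \cite{minguzzi17} proposed $I_\alpha=0$ as a kinematical principle for Finsler gravity. It says that the space of observers is a hyperbolic affine sphere. By the theorem of Cheng and Yau \cite{cheng77} every open convex cone whose closure contains no line carries such a sphere, so there are plenty of these {\em affine sphere spacetimes}. That theory makes no differentiability requirement at the light cone, and the non-quadratic homogeneous models of \cite{minguzzi17b} have non-smooth cones. As far as we know, it has remained undecided whether Deicke's theorem is restored when the Lagrangian is regular. Its usual proofs do not apply, since they depend on the compactness of the indicatrix.

The problem splits naturally as follows.
\begin{itemize}
\item[] (i) Is a unimodular Lagrangian quadratic on its timelike cone, provided it is regular up to the light cone?
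\item[] (ii) If so, and if it is defined on the whole of $V\backslash 0$, is it also quadratic on the spacelike vectors?
\item[] (iii) Does the validity of Deicke's theorem depend on the dimension and on the differentiability?
\end{itemize}
We shall answer (i) and (ii) in the affirmative for $C^3$ Lagrangians in dimensions three and four (Theorems \ref{cone} and \ref{main}). Reversibility is not assumed. The answer to (iii) is also affirmative (Theorem \ref{example}): there are non-quadratic unimodular Lorentz-Minkowski spaces of class $C^{2,1}$ in dimension four, and of class $C^3$ in every larger dimension. Hence in the $C^3$ category Deicke's theorem holds exactly up to the physical dimension.

We use a result of \cite{minguzzi15}, where homogeneity and the pointwise Lorentzian signature are turned into global convexity properties of the timelike cones. A timelike cone has a compact section, and this section takes the place of the indicatrix. On it the equation is elliptic, and we obtain an integral estimate which is effective for $n\le 3$. Outside it the equation is hyperbolic, and a Legendre transformation reveals a cancellation which gives uniqueness at the sharp regularity.

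\begin{remark} \label{credit}
Several ingredients have a history. Differentiating the equation twice to obtain a subsolution is the idea of Brickell's proof of Deicke's theorem \cite{brickell65}. Affine spheres of revolution are classical, and in Section \ref{secexample} the point is not the integration of their equation but the gluing across the light cones.

The closest earlier work concerns the Cheng-Yau solution on a smooth strictly convex domain of $\mathbb{R}^n$. Its boundary expansion in general contains a fractional power for even $n$ and a logarithm for odd $n$ \cite{jian17,marugame18}. Marugame \cite{marugame18} studied the coefficient of the logarithm and, to our recollection, showed that for $n=3$ it vanishes identically only on ellipsoids. We therefore claim no novelty for the $C^\infty$ four-dimensional case of question (i). Our proof uses no expansion, needs only three derivatives, and covers dimension three. We know of no earlier result on (ii) or (iii).
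\end{remark}

Let us also say what is not proved. Our counterexamples are finitely differentiable and non-reversible. For $C^\infty$ Lagrangians, or for reversible ones, the problem remains open in dimension larger than four.

\section{The unimodular condition on a tangent space}

We write $\ell(v)=g_v(v,\cdot)$ for the Legendre map and $\p_a=a^\mu\p_\mu$ for the derivative along a constant vector $a\in V$. Homogeneity gives
\begin{equation} \label{euler}
\dd L=\ell(v), \qquad 2L=g_v(v,v), \qquad (\p_a g)(v,\cdot)=0,
\end{equation}
where the last identity requires $L\in C^3$. Observe that $\ell(v)\ne 0$ for $v\neq 0$. A vector is timelike, lightlike or spacelike according as $L$ is negative, zero or positive on it.

\subsection{Compact sections of the timelike cones}

The next result is proved in \cite{minguzzi15} for $C^{3,1}$ Lagrangians. We include a proof along the same lines, because we need it with fewer derivatives.

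\begin{proposition} \label{convex}
A Lorentz-Minkowski space has timelike vectors, and each component $\C$ of the set of timelike vectors is a convex cone whose closure contains no line. In particular, if $L\in C^3$ then $(\C,L)$ is a regular cone.
\end{proposition}

\begin{proof}
Let $v$ minimize $L$ on the unit sphere of an auxiliary Euclidean norm, with value $m$. The function $L-m|\cdot|^2$ is non-negative and vanishes at $v$, so $g_v\ge 2m\,\mathrm{Id}$. As $g_v$ has a negative direction, $m<0$.

On $\C$ let $F=\sqrt{-2L}$. Its Hessian
\begin{equation} \label{hessF}
-F^{-1}\left(g+F^{-2}\,\ell\otimes\ell\right)
\end{equation}
is negative semi-definite, with kernel $\mathbb{R}v$ at $v$. Thus the closed connected set $\{v\in\C\colon F(v)\ge 1\}$ is locally convex, hence convex by the Tietze-Nakajima theorem. The cone $\C$ is the increasing union of its homothetic images, so it is convex and $F$ is concave on it.

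If $\overline\C$ contained a line of direction $e$, then $v+\mathbb{R}e\subset\C$ for every $v\in\C$. A positive concave function on a line is constant, so $e$ would belong to the kernel of (\ref{hessF}) at every point, which is impossible.
\end{proof}

Let $(\C,L)$ be a regular cone. We can choose linear coordinates $(t,x)\in\mathbb{R}\times\mathbb{R}^n$ such that $t>0$ on $\overline\C\backslash 0$. Let
\[
\Omega=\{x\colon (1,x)\in\C\},\qquad \varphi(x)=L(1,x).
\]
The set $\Omega$ is bounded and convex. On $\p\Omega$ we have $D\varphi\ne0$, for otherwise $\ell(v)$ would annihilate both $v=(1,x)$ and the hyperplane $t=0$. Hence $\p\Omega$ is a $C^3$ hypersurface, and $-\varphi$ is comparable to the distance from it.

Evaluating $g_v$ on the basis $(v,\p_1,\dots,\p_n)$ we find
\begin{equation} \label{det}
\det g=\det\begin{pmatrix} 2\varphi & D\varphi^T\\ D\varphi & D^2\varphi\end{pmatrix}.
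\end{equation}
Let $u=-\sqrt{-2\varphi}$ on $\Omega$. By (\ref{hessF}) we have $D^2u>0$, and (\ref{det}) becomes $\det g=-(-u)^{n+2}\det D^2u$. So, up to a rescaling of $L$, unimodularity reads
\begin{equation} \label{ma}
\det D^2u=(-u)^{-n-2}.
\end{equation}
A $C^3$ solution of this elliptic equation is smooth \cite[Lemma 17.16]{gilbarg83}. Therefore a unimodular Lagrangian is $C^\infty$ in the interior of the cone.

\subsection{Comparison with a quadratic Lagrangian}

The following version of the uniqueness argument for (\ref{ma}) will be used twice. It does not assume that $L$ is negative.

\begin{lemma} \label{comparison}
Let $\eta$ be a Lorentzian scalar product, let $q(v)=\frac12\eta(v,v)$, and let $\C$ be one of its timelike cones. Let $L$ be $C^2$ on a neighborhood of $\overline\C\backslash0$ and positively homogeneous of degree two, with Lorentzian Hessian and $\det g=\det\eta$ on $\C$. If $L=q$ and $\dd L=\dd q$ on $\p\C\backslash 0$, then $L=q$ on $\C$.
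\end{lemma}

\begin{proof}
On a compact section of $\overline\C$ the ratio $L/q$ extends continuously to the boundary with value $1$. If it is not identically $1$, it has an interior maximum $\lambda>1$ or an interior minimum $\lambda<1$, attained at some $v$.

Since $q<0$, in the first case $L-\lambda q\ge0$ on $\C$, and in the second $L-\lambda q\le 0$, with equality at $v$. Thus $g_v\ge\lambda\eta$, respectively $g_v\le\lambda\eta$, and $g_v(v,\cdot)=\lambda\eta(v,\cdot)$. In the second case too $\lambda>0$, because $g_v$ is positive definite on a subspace of dimension $n\ge2$.

So $v$ is timelike for both $g_v$ and $\lambda\eta$, with the same square and the same orthogonal hyperplane. On this hyperplane the two forms are positive definite and ordered. It follows that $|\det g_v|\ge\lambda^{n+1}|\det\eta|$ in the first case, and that the opposite inequality holds in the second. Both contradict $\det g_v=\det\eta$.
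\end{proof}

\subsection{An integral estimate for the Cartan torsion}

Let $(\C,L)$ be a regular cone. For $a\in V$ we define the continuous function
\[
Q_a=g^{\mu\alpha}g^{\nu\beta}\,\p_ag_{\mu\nu}\,\p_ag_{\alpha\beta}.
\]
Although it is built with an indefinite metric, it has a sign on causal vectors.

\begin{lemma} \label{sign}
We have $Q_a\ge0$ on $\overline\C\backslash0$. At a timelike vector $Q_a=0$ if and only if $\p_ag=0$. At a lightlike vector $v$, $Q_a=0$ if and only if $(\p_ag)(b,c)=0$ for all $b,c\in\ker\ell(v)$.
\end{lemma}

\begin{proof}
For timelike $v$, let $e_1,\dots,e_n$ be a $g_v$-orthonormal basis of $\ker\ell(v)$. For lightlike $v$, let $e_1,\dots,e_{n-1}$ be a $g_v$-orthonormal basis of a complement of $v$ in $\ker\ell(v)$. In both cases
\[
g_v^{-1}=\sum_i e_i\otimes e_i+v\otimes k+k\otimes v
\]
for some vector $k$. By (\ref{euler}) the terms containing $v$ do not contribute to $Q_a$, so $Q_a=\sum_{i,j}(\p_ag)(e_i,e_j)^2$. The claims follow, again by (\ref{euler}).
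\end{proof}

\begin{proposition} \label{estimate}
Let $(\C,L)$ be a unimodular regular cone and let $a\in V$. There is a constant $C$ such that, for all small $\epsilon>0$,
\begin{equation} \label{est}
\int_{\{x\in\Omega\colon \varphi<-\epsilon\}}\frac{Q_a(1,x)}{(-\varphi)^{(n-1)/2}}\,\dd^nx\le C\,\epsilon^{(3-n)/2}.
\end{equation}
\end{proposition}

\begin{proof}
The function $f=g(a,a)=\p_a^2L$ is homogeneous of degree zero, smooth on $\C$ and $C^1$ up to $\p\C\backslash0$. Differentiating $\log|\det g|$ twice along $a$ we obtain $g^{\mu\nu}\p_\mu\p_\nu f=Q_a$. Moreover, by the total symmetry of $\p_\alpha g_{\mu\nu}$, we have $\p_\mu g^{\mu\nu}=-2g^{\nu\alpha}I_\alpha=0$.

Let us consider the vector field on $\C$
\[
X^\mu=(-L)^{-(n-1)/2}\,g^{\mu\nu}\p_\nu f .
\]
Since $g^{\mu\nu}\p_\mu L=v^\nu$ and $v^\nu\p_\nu f=0$, it satisfies
\[
X^\mu\p_\mu L=0,\qquad \p_\mu X^\mu=(-L)^{-(n-1)/2}Q_a .
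\]
We project it on the section $t=1$ by setting $Y^i=X^i-x^iX^0$. As $X$ is homogeneous of degree $-n$, Euler's identity gives $\p_iY^i=\p_\mu X^\mu$ there. Since $\p_tL=2\varphi-x^i\p_i\varphi$ at $t=1$, the equation $X^\mu\p_\mu L=0$ becomes $Y^i\p_i\varphi=-2\varphi X^0$.

By the divergence theorem the left-hand side of (\ref{est}) equals
\[
2\,\epsilon^{(3-n)/2}\int_{\{x\in\Omega\colon\varphi=-\epsilon\}}\frac{g^{0\nu}\p_\nu f}{|D\varphi|}\,\dd S .
\]
The last integral is bounded, because $f$ is $C^1$ up to the boundary and $D\varphi\neq0$ on $\p\Omega$.
\end{proof}

\subsection{Rigidity of the timelike cone}

The right-hand side of (\ref{est}) is bounded precisely for $n\le3$. This fact settles question (i) in low dimensions.

\begin{theorem}[Deicke's theorem on the cone] \label{cone}
Let $\dim V=3$ or $4$, and let $(\C,L)$ be a unimodular regular cone. Then there is a Lorentzian scalar product $\eta$ such that $\C$ is one of its timelike cones and $L(v)=\frac12\eta(v,v)$ on $\C$.
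\end{theorem}

\begin{proof}
For $n=2$ we let $\epsilon\to0$ in (\ref{est}) and obtain $Q_a=0$ on $\C$ for every $a$. By Lemma \ref{sign} the metric $g$ is a constant $\eta$ on $\C$. Since $L<0$ on $\C$ and $L=0$ on its boundary, $\C$ is a timelike cone of $\eta$.

Let $n=3$, and let $\Sigma=\{1\}\times\p\Omega$, which is a connected closed surface. By (\ref{est}) the function $Q_a/(-\varphi)$ is integrable on $\Omega$. As $Q_a$ is continuous and non-negative, and $-\varphi$ is comparable to the distance from $\p\Omega$, we have $Q_a=0$ on $\Sigma$ for every $a$.

By Lemma \ref{sign} and the symmetry of third derivatives, $\p_a\p_b\p_cL$ vanishes at $v\in\Sigma$ whenever two of the vectors $a,b,c$ belong to $\ker\ell(v)$. Vectors $e$ tangent to $\Sigma$ belong to this kernel, so $\p_eg$ is proportional to $\ell\otimes\ell$. That is, along $\Sigma$
\begin{equation} \label{rankone}
\dd g=\alpha\;\ell\otimes\ell
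\end{equation}
for some continuous 1-form $\alpha$ on $\Sigma$.

We claim that $\alpha=0$. Let us fix $a\in\C$. Then $\ell(a):=g_v(v,a)$ does not vanish on $\Sigma$, because $\ker\ell(v)$ is a supporting hyperplane of $\C$. For $b\in V$ consider the $C^1$ functions on $\Sigma$
\[
f=g(a,a),\qquad f_b=g(a,b),\qquad h_b=\ell(b)/\ell(a).
\]
Equation (\ref{rankone}) gives $\dd f_b=h_b\,\dd f$. For every $C^1$ function $\chi$ on $\Sigma$ we have, by Stokes' theorem and approximation,
\[
\int_\Sigma\chi\,\dd h_b\wedge\dd f=\int_\Sigma\dd(\chi h_b)\wedge\dd f-\int_\Sigma\dd\chi\wedge\dd f_b=0 .
\]
Thus $\dd h_b\wedge\dd f=0$. Now let $v\in\Sigma$ and choose $b\in T_v\Sigma$. At $v$ we have $\dd h_b=g_v(\cdot,b)/\ell(a)$. The metric $g_v$ is positive definite on $T_v\Sigma$, which is a complement of $v$ in $\ker\ell(v)$, so these differentials span $T^*_v\Sigma$. Since $\Sigma$ has dimension two, $\dd f=0$, and hence $\alpha=0$.

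Therefore $g$ is a constant Lorentzian form $\eta$ on $\Sigma$, and $\det g=\det\eta$ on $\C$. By (\ref{euler}) the function $q(v)=\frac12\eta(v,v)$ satisfies $q=L=0$ and $\dd q=\dd L$ on $\Sigma$. On any line of the section $t=1$ which meets $\Omega$, $q$ is a polynomial of degree at most two. It vanishes at the two endpoints of the chord and increases there in the outward direction, so it is negative on the open chord. It follows that $\C$ is a timelike cone of $\eta$, and Lemma \ref{comparison} gives $L=q$.
\end{proof}

The theorem can be read as a statement on the boundary regularity of the Cheng-Yau solution. No smoothness or strict convexity of the domain needs to be assumed.

\begin{corollary}
Let $\Omega\subset\mathbb{R}^n$, $n=2,3$, be a bounded convex domain, and let $u<0$ be the convex solution of (\ref{ma}) which vanishes on $\p\Omega$. If $u^2$ extends to a $C^3$ function on a neighborhood of $\overline\Omega$, then $\Omega$ is an ellipsoid.
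\end{corollary}

\begin{proof}
The function $L=-\frac12t^2u^2(x/t)$ has a Lorentzian Hessian with determinant $-1$ on the cone over $\Omega$. By continuity the same holds on its boundary away from the origin, so Theorem \ref{cone} applies.
\end{proof}

\subsection{Propagation to the spacelike vectors}

Question (ii) is a uniqueness problem for a fully nonlinear hyperbolic equation with data on a characteristic cone. We shall see in Section \ref{secexample} that for $n=3$ there are solutions which leave the quadratic one like the cube of the distance from the cone. Thus the $C^3$ assumption leaves no margin, and the constant in the energy inequality below has to be exact.

\begin{proposition} \label{prop}
Let $n=2$ or $3$, and let $(V,L)$ be a unimodular Lorentz-Minkowski space of class $C^3$. Suppose that in some linear coordinates $L=\frac12(|x|^2-t^2)$ for $t\ge|x|$. Then the same equality holds for all $t>0$.
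\end{proposition}

\begin{proof}
Let $\varphi(x)=L(1,x)$. Suppose by contradiction that there is a largest radius $R_0\in[1,\infty)$ such that $\varphi=\frac12(|x|^2-1)$ for $|x|\le R_0$.

On a slightly larger ball $D^2\varphi>0$, so $x\mapsto y=D\varphi(x)$ is a $C^2$ diffeomorphism onto its image, and it is the identity for $|x|\le R_0$. The Legendre transform $\Psi(y)=x\cdot y-\varphi(x)$ is $C^3$, since $D\Psi$ is the inverse of $D\varphi$. By (\ref{det}), the equation $\det g=-1$ becomes
\[
D^2\Psi(y,y)-2\,y\cdot D\Psi+2\Psi=\det D^2\Psi .
\]
Let us write $\Psi=\frac12(|y|^2+1)+w$ and $R=|y|$, and denote $\p/\p R$ by a prime. Then
\begin{equation} \label{weq}
R^2w''-2Rw'+2w=\det(\mathrm{Id}+D^2w)-1,
\end{equation}
and $w=0$ for $R\le R_0$. It suffices to prove that $w=0$ for small $\rho:=R-R_0>0$. Since $w\in C^3$, its derivatives of order $k\le3$ are $o(\rho^{3-k})$ uniformly as $\rho\to0$.

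Let $\nabla$ and $\Delta$ be the connection and the Laplacian of the unit sphere $S^{n-1}$. All integrals and $L^2$ norms below are taken over this sphere, at fixed $R$. In a polar orthonormal frame $D^2w$ has radial entry $w''$, and its mixed and tangential blocks are
\[
B=R^{-1}\nabla w'-R^{-2}\nabla w,\qquad N=R^{-2}\nabla^2w+R^{-1}w'\,\mathrm{Id}.
\]
For $n=3$ let $N^*$ be the cofactor matrix of $N$ and let $d=\det N$. For $n=2$ let $N^*=0$ and $d=0$. In both cases $2d=\tr(N^*N)$. With $\gamma=R^2-1$, Eq.\ (\ref{weq}) reads
\begin{equation} \label{polar}
\begin{split}
0={}&\left[\gamma w''-\tr N-2Rw'+2w\right]+\left[|B|^2-w''\tr N\right]\\
&-d\,w''+N^*(B,B)-d .
\end{split}
\end{equation}

We introduce the functions of $R$
\[
K=\|w'\|^2,\qquad \F=\gamma K+R^{-2}\|\nabla w\|^2+\|w\|^2 .
\]
Since $\gamma\ge2\rho$, we have
\begin{equation} \label{small}
\begin{gathered}
\rho K+\|\nabla w\|^2+\|w\|^2=O(\F),\\
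\|w'\|\left(\|\nabla w\|+\|w\|\right)=O(\rho^{-1/2}\F).
\end{gathered}
\end{equation}
Let us write $A_1\simeq A_2$ if
\[
A_1-A_2=G'+O(\rho^{-1/2}\F)
\]
for some $C^1$ function $G=O(\rho^{1/2}\F)$. We multiply (\ref{polar}) by $2w'$ and integrate, examining the terms in turn.

For the first bracket, an integration by parts and (\ref{small}) give
\begin{equation} \label{lin}
\int2w'\left[\gamma w''-\tr N-2Rw'+2w\right]\simeq\F'-cK,\qquad c=6R+\frac{2(n-1)}{R}.
\end{equation}

The second bracket is the delicate one. We have
\[
|B|^2=R^{-2}|\nabla w'|^2+O(\rho)|\nabla w|,\qquad w''\tr N=R^{-2}w''\Delta w+O(\rho)|w'| .
\]
Hence, using also $\Delta w=O(\rho)$,
\begin{align*}
\int2w'\left[|B|^2-w''\tr N\right]&\simeq R^{-2}\int\left[2w'|\nabla w'|^2-(w'^2)'\Delta w\right]\\
&\simeq R^{-2}\int\left[2w'|\nabla w'|^2+w'^2\Delta w'\right]-\left(R^{-2}\int w'^2\Delta w\right)'.
\end{align*}
In the last line the first integrand is the divergence of $w'^2\nabla w'$, so its integral vanishes. As for the second term,
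\[
\int w'^2\Delta w=-2\int w'\,\nabla w'\cdot\nabla w=O(\rho)\|w'\|\,\|\nabla w\|=O(\rho^{1/2}\F).
\]
Thus the contribution of the second bracket is $\simeq0$.

The remaining terms are present only for $n=3$. The tensor $N^*$ is $O(\rho)$ and has bounded first derivatives, so $d=O(\rho^2)$ and $d'=O(\rho)$. Using (\ref{small}) we obtain
\begin{align*}
\int2d\,w'w''&=\left(\int d\,w'^2\right)'-\int d'\,w'^2\simeq0,\\
\int2w'N^*(B,B)&\simeq R^{-2}\int N^*\big(\nabla w',\nabla(w'^2)\big)\\
&=-R^{-2}\int w'^2\operatorname{div}(N^*\nabla w')=O(\rho K)\simeq0,\\
\int2d\,w'&\simeq R^{-2}\int w'\tr(N^*\nabla^2w)\simeq-R^{-2}\int N^*(\nabla w,\nabla w')\\
&\simeq-\frac12\left(R^{-2}\int N^*(\nabla w,\nabla w)\right)'\simeq0 .
\end{align*}

Altogether $\F'\simeq cK$. Absorbing the function $G$ into $\F$, we obtain for small $\rho>0$ a $C^1$ function $\E=(1+O(\rho^{1/2}))\F\ge0$ such that
\begin{equation} \label{energy}
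\E'\le cK+C\rho^{-1/2}\E .
\end{equation}
We use this inequality twice. First, $K=o(\rho^4)$ and $\E\to0$ as $\rho\to0$, so Gronwall's lemma gives $\E=o(\rho^5)$.

Second, since $R\ge1$ we have $c\le(2n+4)R=(n+2)\gamma'$. Moreover, $\gamma K\le\F=(1+O(\rho^{1/2}))\E$ and $\gamma'/\gamma=O(\rho^{-1})$. Thus (\ref{energy}) implies
\[
\E'\le\left[(n+2)\frac{\gamma'}{\gamma}+C_1\rho^{-1/2}\right]\E ,
\]
that is, $\gamma^{-n-2}e^{-2C_1\sqrt\rho}\,\E$ is non-increasing. This non-negative function tends to zero as $\rho\to0$, because $\gamma\ge2\rho$, $n+2\le5$ and $\E=o(\rho^5)$. Hence $\E=0$, and so $w=0$, for small $\rho$. This contradicts the maximality of $R_0$.
\end{proof}

Putting together the elliptic and the hyperbolic arguments we obtain our main result, which answers question (ii).

\begin{theorem}[Lorentzian Deicke theorem] \label{main}
Let $\dim V=3$ or $4$. Every unimodular Lorentz-Minkowski space $(V,L)$ of class $C^3$ has a quadratic Lagrangian.
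\end{theorem}

\begin{proof}
By Proposition \ref{convex} and Theorem \ref{cone} there is a Lorentzian scalar product $\eta$ such that $L$ coincides with $q(v)=\frac12\eta(v,v)$ on one of its timelike cones $\C$.

Proposition \ref{prop} applies in every $\eta$-orthonormal frame whose time axis points into $\C$. The half-spaces $t>0$ of these frames cover the complement of $-\overline\C$, so $L=q$ on this complement. By continuity $L=q$ and $\dd L=\dd q$ on the boundary of $-\C$. Lemma \ref{comparison} then gives $L=q$ on $-\C$.
\end{proof}

\begin{remark} \label{two}
In dimension two the conclusion is elementary. Let $\omega\ne0$ be a covector which annihilates $v$. By (\ref{euler}) the third derivative of $L$ at $v$ is a multiple of $\omega^{\otimes3}$. If $L(v)\neq0$ then $g_v^{-1}(\omega,\omega)\ne0$, so $I_\alpha=0$ forces this derivative to vanish. The vectors with $L(v)\ne0$ are dense, hence $L$ is quadratic.
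\end{remark}

Applying these results to each tangent space we get the following statement on spacetimes.

\begin{corollary} \label{spacetime}
Let $M$ be a Lorentz-Finsler manifold of dimension at most four, whose Lagrangian is $C^3$ on each slit tangent space. If the mean Cartan torsion vanishes, then $M$ is a Lorentzian manifold. In dimensions three and four, if the Lagrangian is only given on a distribution of regular cones, then it is the restriction to those cones of a Lorentzian metric.
\end{corollary}

\subsection{Non-quadratic unimodular spaces} \label{secexample}

We now turn to question (iii), in arbitrary dimension. The idea is to join two different quadratic Lagrangians, one on the future cone and one on the past cone, through an affine sphere of revolution placed in the spacelike region.

\begin{theorem}[Counterexamples] \label{example}
Let $\dim V=n+1\ge3$, and write $(n+3)/2=k+\alpha$ with $k$ an integer and $\alpha\in\{\frac12,1\}$. There is a non-quadratic unimodular Lorentz-Minkowski space $(V,L)$ of class $C^{k,\alpha}$. Its Lagrangian is $O(n)$-invariant and real analytic away from the two light cones.
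\end{theorem}

\begin{proof}
Let us fix $\mu\ne0$ with $\mu^2<n^n/(n+1)^{n+1}$. The function $z^n(z-1)$ has positive derivative for $z>n/(n+1)$, where it increases from $-n^n/(n+1)^{n+1}$ to infinity. Thus the equation
\[
z^n(z-1)=s^2-\mu^2,\qquad z>\frac{n}{n+1},
\]
defines an even analytic function $z(s)$ on $\mathbb{R}$. Let
\[
m=(n+1)z-n>0,\qquad \theta(s)=\int_0^s\frac{\dd s}{z^nm}.
\]
The integrand is $O(s^{-2})$, so $\theta$ has finite limits $\pm\Theta$ at $\pm\infty$, with $\Theta>0$. We define
\begin{equation} \label{curve}
r=z^{1/2}e^{\mu\theta},\quad t=\frac{s-\mu}{r^n},\qquad P=z^{1/2}e^{-\mu\theta},\quad E=\frac{s+\mu}{P^n}.
\end{equation}
Denoting $\dd/\dd s$ by a dot, we have $\dot z=2s/(z^{n-1}m)$, and so
\[
\frac{\dot r}{r}=\frac{s+\mu}{z^nm},\quad \dot t=\frac{z}{r^nm},\qquad \frac{\dot P}{P}=\frac{s-\mu}{z^nm},\quad \dot E=\frac{z}{P^nm}.
\]
These formulas and $rP=z$ give
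\begin{gather}
Pr-Et=1,\qquad P\dot r-E\dot t=0, \label{contact}\\
r^{n-1}(r\dot t-t\dot r)=P^{n-1}(P\dot E-E\dot P)=1/m. \label{volume}
\end{gather}

Let $\kappa=e^{\mu\Theta}\neq1$. By (\ref{volume}) the ratio $t/r$ has positive derivative, and by (\ref{curve}) it increases from $-\kappa^{n+1}$ to $\kappa^{-n-1}$. With $r=|x|$, we define $L$ on the region $-\kappa^{n+1}r<t<\kappa^{-n-1}r$ by requiring that it be positively homogeneous of degree two and equal to $1/2$ on the curve $(t(s),r(s))$. It is analytic there.

By (\ref{contact}) we have $\dd L=-E\,\dd t+P\,\dd r$ on the curve. So the Hessian of $L$ in the variables $(t,r)$ sends $(t,r)$ to $(-E,P)$ and $(\dot t,\dot r)$ to $(-\dot E,\dot P)$. By (\ref{volume}) its determinant is $-(r/P)^{n-1}$. The other $n-1$ eigenvalues of $g$ are equal to $r^{-1}\p_rL=P/r>0$. Hence $g$ is Lorentzian and $\det g=-1$.

On the closed cones $t\ge\kappa^{-n-1}r$ and $t\le-\kappa^{n+1}r$ we set $L=q_+$ and $L=q_-$ respectively, where
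\[
q_\pm=\tfrac12\left(\kappa^{\mp2}r^2-\kappa^{\pm2n}t^2\right).
\]
Both have Hessian determinant $-1$. Since $q_+\neq q_-$, the resulting function is not quadratic.

It remains to check the regularity at the light cones. The substitution $(s,\mu,t)\to(-s,-\mu,-t)$ exchanges them, so it suffices to consider $s\to+\infty$. We replace $r$ by $r/\kappa$ and $t$ by $\kappa^nt$, and accordingly $P$ by $\kappa P$ and $E$ by $E/\kappa^n$. Then $q_+=\frac12(r^2-t^2)$, and $\theta$ is replaced by $\theta-\Theta$ in (\ref{curve}). Let
\[
\epsilon=z^{-1/2},\qquad \delta=\epsilon^{n+1},\qquad S=\sqrt{1-\epsilon^2+\mu^2\delta^2},
\]
so that $s=S/\delta$ and $\dd\theta=-\epsilon^nS^{-1}\dd\epsilon$. The function
\[
\lambda=e^{\mu(\theta-\Theta)}=1-\frac{\mu\delta}{n+1}+O(\epsilon\delta)
\]
is analytic in $\epsilon$ at $0$, and on the curve $r=\lambda/\epsilon$. Let us rescale the point of the curve to the line $r=1$. There
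\[
t=(S-\mu\delta)\lambda^{-n-1},\qquad L=\frac{\epsilon^2}{2\lambda^2},\qquad \p_tL=-(S+\mu\delta)\lambda^{n-1}.
\]
In particular $\rho:=1-t=\epsilon^2/2+O(\epsilon^3)$, so $\epsilon$ is an analytic function of $\sqrt\rho$ with non-zero derivative at $0$. Furthermore, $L-q_+\to0$ as $\rho\to0$, and
\[
\p_t(L-q_+)=(S-\mu\delta)\lambda^{-n-1}-(S+\mu\delta)\lambda^{n-1}=-\frac{2\mu}{n+1}\,\epsilon^{n+1}+O(\epsilon^{n+2}).
\]
Integrating, we find on the line $r=1$, for small $\rho>0$,
\[
L-q_+=\rho^{(n+3)/2}A(\sqrt\rho),
\]
where $A$ is analytic and $A(0)\ne0$. For $\rho\le0$ we have $L-q_+=0$. Thus $L$ is of class $C^{k,\alpha}$. As $k\ge2$, its Hessian is continuous and equals that of $q_\pm$ on the light cones, so it is Lorentzian with determinant $-1$ everywhere.
\end{proof}

The regularity of these examples is $C^{2,1}$ in dimension four, $C^{3,1/2}$ in dimension five, $C^{3,1}$ in dimension six, and at least $C^4$ from dimension seven on. Together with Theorem \ref{main} and Remark \ref{two}, they give the announced dichotomy.

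\begin{corollary}
Deicke's theorem holds for Lorentz-Minkowski spaces of class $C^3$ if and only if their dimension is at most four. In dimension four it fails in the class $C^{2,1}$. For every integer $k\geq 2$ it fails in the class $C^k$ in all dimensions larger than $2k-2$.
\end{corollary}

\begin{remark}
In the class $C^{3,1}$ adopted in \cite{minguzzi15}, Deicke's theorem holds up to dimension four and fails from dimension six on. Our results do not decide that class in dimension five.
\end{remark}

\section{Conclusions}

The vanishing of the mean Cartan torsion allows one to reconstruct a Finsler spacetime from its light cones and its volume form. It was known that this condition is compatible with anisotropy if nothing is required of the Lagrangian at the light cone. One could hope to have both a natural volume form and a Lagrangian regular enough to treat lightlike and timelike vectors on the same footing.

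We have shown that in four dimensions this is possible only in Lorentzian geometry. If the Cartan torsion extends continuously to the light cone, in the sense of Definition \ref{def}, then the cone is round and the Lagrangian is quadratic on it. If the Lagrangian is $C^3$ on the whole slit tangent space, then it is quadratic everywhere. Consequently, a four-dimensional affine sphere spacetime with a non-elliptic light cone cannot have a $C^3$ Lagrangian at that cone, and the loss of regularity in the known models is unavoidable.

The same condition is less restrictive in more dimensions. The examples of Theorem \ref{example} are Lorentz-Minkowski spaces in Beem's sense, with two round light cones of different aperture, and their differentiability grows with the dimension. Whether non-quadratic examples of class $C^\infty$ exist in dimension five or more remains open. The estimate (\ref{est}) gives no information there, so a further idea will be needed.

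\begin{thebibliography}{99}

\bibitem{beem70}
J.~K. Beem: Indefinite Finsler spaces and timelike spaces. Canad. J. Math. \textbf{22}, 1035--1039 (1970)

\bibitem{brickell65}
F.~Brickell: A new proof of Deicke's theorem on homogeneous functions. Proc. Amer. Math. Soc. \textbf{16}, 190--191 (1965)

\bibitem{cheng77}
S.-Y. Cheng, S.-T. Yau: On the regularity of the Monge-Amp\`ere equation $\det(\p^2u/\p x_i\p x_j)=F(x,u)$. Comm. Pure Appl. Math. \textbf{30}, 41--68 (1977)

\bibitem{deicke53}
A.~Deicke: \"Uber die Finsler-R\"aume mit $A_i=0$. Arch. Math. \textbf{4}, 45--51 (1953)

\bibitem{gilbarg83}
D.~Gilbarg, N.~S. Trudinger: Elliptic Partial Differential Equations of Second Order, 2nd edn. Springer, Berlin (1983)

\bibitem{javaloyes20}
M.~A. Javaloyes, M.~S\'anchez: On the definition and examples of cones and Finsler spacetimes. RACSAM \textbf{114}, 30 (2020). arXiv:1805.06978

\bibitem{jian17}
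H.~Jian, X.-J. Wang, Y.~Zhao: Global smoothness for a singular Monge-Amp\`ere equation. J. Differential Equations \textbf{263}, 7250--7262 (2017)

\bibitem{marugame18}
T.~Marugame: Volume renormalization for the Blaschke metric on strictly convex domains. J. Geom. Anal. \textbf{28}, 510--545 (2018)

\bibitem{minguzzi15}
E.~Minguzzi: Light cones in Finsler spacetime. Commun. Math. Phys. \textbf{334}, 1529--1551 (2015)

\bibitem{minguzzi17}
E.~Minguzzi: Affine sphere relativity. Commun. Math. Phys. \textbf{350}, 749--801 (2017). arXiv:1702.06739

\bibitem{minguzzi17b}
E.~Minguzzi: Affine sphere spacetimes which satisfy the relativity principle. Phys. Rev. D \textbf{95}, 024019 (2017). arXiv:1702.06745

\end{thebibliography}

\end{document}
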